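\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem*{nproblem}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[definition]{Remark}

\begin{document}

\title{Weak Spatial Mixing on Strongly Irreducible Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every strongly irreducible shift of finite type on $\Zb^2$ carries a translation invariant, finite range potential with exponential weak spatial mixing, and hence with a unique Gibbs measure. In every dimension, we prove the same for shifts with the finite extension property. The two results are linked by a structure theorem. Line defects in a strongly irreducible planar shift of finite type have an index with values in a finite group. This index defines a torsor over the shift, whose total space has the finite extension property.
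\end{abstract}

\maketitle

\section{Introduction}

This paper uses an index for line defects to solve, in two dimensions, an existence problem for Gibbs measures with hard constraints. An unconstrained spin system always has a high temperature phase, in which the influence of a boundary condition decays exponentially with the distance. This property is called \emph{weak spatial mixing}. It implies uniqueness of the Gibbs measure, and it is the hypothesis of further results, such as Spinka's theorem on finitary codings \cite{Spi}.

Hard constraints do not weaken with the temperature. A system of local hard constraints on $\Zb^d$ is a \emph{shift of finite type}, and it need not have a mixing phase for any choice of interaction. For instance, some proper $3$-colourings of $\Zb^2$ cannot be changed on any finite set. The standard hypothesis which excludes such rigidity is \emph{strong irreducibility}: any two configurations can be glued across a gap of fixed width. Precise definitions are in Section \ref{sec:prelim}. Burton and Steif \cite{BS} showed that a strongly irreducible shift of finite type can still have several phases for the zero potential. So the potential has to be chosen. For one class of constraints this is known to be possible.

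\begin{theorem}[Brightwell--Winkler \cite{BW}, Brice\~no--Pavlov \cite{BP}]
Let $\mathsf{H}$ be a finite dismantlable graph. The space of graph homomorphisms $\Zb^d\to\mathsf{H}$ carries a nearest neighbour potential with exponential weak spatial mixing.
\end{theorem}

Brice\~no, Bulatov, Dalmau and Larose \cite{BBDL} extended this to relational structures. The classical case is that of a safe symbol at high activity, see \cite{vdBM}. These results rest on being able to simplify a configuration one site at a time. Strong irreducibility provides no such moves, and the following is left open.

\begin{nproblem}
Let $X$ be a strongly irreducible shift of finite type. Is there a translation invariant potential of finite range on $X$ which has
\begin{enumerate}[label=(\Alph*)]
\item a unique Gibbs measure, or even
\item exponential weak spatial mixing?
\end{enumerate}
\end{nproblem}

Our main result answers both parts in the plane.

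\begin{theorem}[Section \ref{sub:plane}]\label{thm:main}
Let $X$ be a strongly irreducible shift of finite type on $\Zb^2$. There exist a locally constant function $\varphi\colon X\to\Rb$ and constants $C,c>0$ such that the Gibbs distributions of $\varphi$ satisfy
\begin{equation}\label{eq:wsm}
\|\mu_\Lambda^x-\mu_\Lambda^{x'}\|_\Delta\le C\,|\Delta|\,e^{-c\dist(\Delta,\Lambda^c)} \tag{$\star$}
\end{equation}
for all finite sets $\Delta\subset\Lambda$ and all boundary conditions $x,x'\in X$.
\end{theorem}

\begin{corollary}
Every strongly irreducible shift of finite type on $\Zb^2$ carries a translation invariant potential of finite range with exactly one Gibbs measure.
\end{corollary}

Indeed, Gibbs measures exist by compactness, and each is an average of the $\mu^x_\Lambda$ for every $\Lambda$. By \eqref{eq:wsm}, any two have the same marginals.

In arbitrary dimension we use the \emph{finite extension property} of Brice\~no, McGoff and Pavlov \cite{BMP}. It says that a locally valid pattern becomes globally valid once a margin of fixed width is removed. It follows from topological strong spatial mixing \cite{BMP}, and it holds for all contractible shifts of finite type in the sense of Poirier and Salo \cite{PS}.

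\begin{theorem}[Theorem \ref{thm:fep}]\label{thm:alld}
For every $d\ge1$, the conclusion of Theorem \ref{thm:main} holds for all subshifts on $\Zb^d$ with the finite extension property.
\end{theorem}

\begin{rmk}
We do not settle the problem for general strongly irreducible shifts of finite type when $d\ge3$. Also, the range of our potential depends on $X$ and can be large.
\end{rmk}

\subsection*{Line Defects and Finite Covers}
The following example shows the difference between the two hypotheses.

\begin{example}
Let $X$ consist of the sets of edges of the square lattice in which every vertex has even degree. These are the domain walls of $\pm1$ spin configurations on the faces, so $X$ is strongly irreducible. A ray is valid away from its endpoint, but by parity no change near the endpoint makes it valid. Thus $X$ does not have the finite extension property.
\end{example}

Here a line forced into a region by the boundary condition cannot be removed by local changes, however heavily it is penalized. The obstruction disappears on the double cover of $X$ by spin configurations. We prove that in the plane a finite cover always suffices.

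\begin{theorem}[Propositions \ref{prop:fep} \& \ref{prop:lift}]\label{thm:cover}
Let $X$ be a strongly irreducible shift of finite type on $\Zb^2$. There exist an extension $1\to G\to\Gamma\to\Zb^2\to1$ with $G$ finite, a subshift $Y$ on $\Gamma$, and a continuous equivariant surjection $\pi\colon Y\to X$ with the following properties.
\begin{enumerate}
\item {\bf Torsor}: the group $G$ acts freely on $Y$, and the fibres of $\pi$ are its orbits.
\item {\bf Extension}: the subshift $Y$ has the finite extension property.
\end{enumerate}
\end{theorem}

Fundamental groups and cocycles of planar shifts were studied by Geller and Propp \cite{GP} and by Schmidt \cite{Sch95,Sch98}, and a homotopy theory of subshifts is developed in \cite{PS}. In that language, $Y$ plays the part of a universal cover.

\subsection*{Outline of the Paper}
Section \ref{sec:prelim} fixes the definitions. In Section \ref{sec:index} we show that configurations supported in a horizontal band form a finite group, once we identify those which can be joined end to end. We turn the resulting index into a flat connection and prove Theorem \ref{thm:cover}. Section \ref{sec:gibbs} embeds a dilute gas of markers into any shift with the finite extension property, and penalizes deviations from its image. We show that this potential is mixing, and deduce Theorems \ref{thm:main} and \ref{thm:alld}. The proofs are self-contained.

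\section{Preliminaries}\label{sec:prelim}

\subsection{Subshifts}
Let $\Gamma$ be a group with a surjection $p\colon\Gamma\to\Zb^d$ whose kernel $G$ is finite. The main example is $\Zb^d$ itself. Put $|v|=\|p(v)\|_\infty$ and $\dist(u,v)=|u^{-1}v|$. This pseudometric is invariant on both sides. We write $B_r=\{v:|v|\le r\}$, and $E^r=EB_r$ for the $r$-neighbourhood of $E\subset\Gamma$. All radii are integers.

For a finite set $A$, the group $\Gamma$ acts on $A^\Gamma$ by $(vx)(u)=x(v^{-1}u)$. A \emph{subshift} is a non-empty closed invariant subset $X\subset A^\Gamma$. A pattern on $E\subset\Gamma$ is \emph{admissible} if it is the restriction of a point of $X$. A configuration $x\in A^\Gamma$ is \emph{$r$-valid at $v$} if $x|_{vB_r}$ is admissible. A map between spaces of configurations is \emph{local} if, for some $r$, its value at each site depends only on the argument within distance $r$ of that site. We call $r$ a \emph{radius} of the map.

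\begin{definition}\label{def:basic}
Let $X\subset A^\Gamma$ be a subshift.
\begin{enumerate}[label=(\alph*)]
\item It is of \emph{finite type} if, for some $r$, it contains every configuration which is $r$-valid at all sites.
\item It is \emph{strongly irreducible}, with gap $g$, if for all $x,x'\in X$ and all $E,E'\subset\Gamma$ with $\dist(E,E')>g$, some point of $X$ agrees with $x$ on $E$ and with $x'$ on $E'$.
\item It has the \emph{finite extension property}, with radius $R$, if $x|_D$ is admissible whenever $x\in A^\Gamma$ is $R$-valid at every site of $D\subset\Gamma$.
\end{enumerate}
\end{definition}

Condition (c) is a rephrasing of the definition in \cite{BMP}. By compactness it suffices to check it for finite $D$. It implies (a), and it implies (b) with gap $2R$.

\subsection{Gibbs Distributions}
A \emph{potential} is a locally constant function $\varphi\colon X\to\Rb$. Its translates form a translation invariant interaction of finite range. For $x\in X$ and finite $\Lambda\subset\Gamma$, the \emph{Gibbs distribution} $\mu^x_\Lambda$ is the probability measure on $\{y\in X: y=x\text{ off }\Lambda\}$ given by
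\[
\mu_\Lambda^x(y)\ \propto\ \exp\Big(-\sum_{v\in\Gamma}\big(\varphi(v^{-1}y)-\varphi(v^{-1}x)\big)\Big).
\]
Conditioning $\mu^x_\Lambda$ on the configuration outside $\Lambda'\subset\Lambda$ gives a Gibbs distribution in $\Lambda'$. A \emph{Gibbs measure} is a probability measure on $X$ with these conditional distributions in all finite sets. We write $\|\cdot\|_\Delta$ for the total variation distance between marginals on $\Delta$. The potential has \emph{exponential weak spatial mixing} if \eqref{eq:wsm} holds for some $C,c>0$.

\subsection{A Normal Form in the Plane}\label{sub:normal}
The next lemma is well known, cf. \cite{Lig}.

\begin{lemma}
A strongly irreducible shift of finite type on $\Zb^2$ has a point with finite orbit.
\end{lemma}
\begin{proof}
Let $r$ and $g$ be as in Definition \ref{def:basic}, and put $n=2r+g+1$. Gluing a point to its translate, we find a point whose rows $0,\dots,2r$ coincide with its rows $n,\dots,n+2r$. Repeating the rows $0,\dots,n-1$ gives a point with period $(0,n)$. The points with this period form a one-dimensional shift of finite type, which has a periodic point.
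\end{proof}

Group the sites into $m_0\times m_0$ blocks, where $m_0$ is a large multiple of the periods of this point. This presents $X$ as a subshift for the sublattice $m_0\Zb^2\cong\Zb^2$, such that:
\begin{enumerate}[label=(N\arabic*)]
\item there is a symbol $0\in A$ whose constant configuration, also denoted by $0$, lies in $X$;
\item a configuration lies in $X$ if all of its $2\times2$ patterns are admissible;
\item points of $X$ can be glued on any two sets at distance at least $2$.
\end{enumerate}
The \emph{support} of a configuration is the set where it is non-zero. We will use two consequences of (N2) repeatedly. If two points of $X$ have the same $i$-th column, we may \emph{splice} the left part of one with the right part of the other, and likewise for rows. If the supports of $u$ and $v$ are at distance at least $2$, their superposition $u+v$ lies in $X$ if and only if $u$ and $v$ both do.

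\section{The Index of a Strip}\label{sec:index}

In this section we prove Theorem \ref{thm:cover}. Until Section \ref{sub:lift}, we work with a shift $X$ satisfying (N1)--(N3).

\subsection{The Group of Strips}

\begin{definition}
A \emph{(horizontal) strip} is a point of $X$ supported in finitely many rows. It is \emph{periodic} if it is fixed by a non-zero horizontal translation. For periodic strips $u,v$, a \emph{transition} from $u$ to $v$ is a strip which equals $u$ far to the left and $v$ far to the right. We write $u\to v$ if there is one, and $u\lra v$ if there are transitions in both directions.
\end{definition}

Transitions can be composed: translate the second one far to the right by a common period, and splice. So $\lra$ is an equivalence relation. We say that $u\lra v$ \emph{within} a set of rows if both transitions can be supported there. We write $u[j]$ for the translate of $u$ by $(0,j)$.

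The strips supported in row $0$ are the bi-infinite paths in a directed graph with vertex set $A$, which we call the \emph{row graph}. Let $\Fc$ be the finite set of those with period at most $|A|$. A vertex which lies on a cycle lies on one of length at most $|A|$. So any given column of a periodic strip in row $0$ is also that column of an element of $\Fc$.

\begin{lemma}\label{lem:close}
Let $u$ be a periodic strip supported in the rows $[i+2,j-2]$, where $j-i\ge4$. There exist $f,f'\in\Fc$ such that $f[i]+u+f'[j]\lra0$ within the rows $[i,j]$.
\end{lemma}
\begin{proof}
By (N3), some $z\in X$ equals $u$ on $[-n,n]\times[i+1,j-1]$ and vanishes outside $[-n-1,n+1]\times[i,j]$. For large $n$, two columns $l<l'$ of $z$ in $[-n,n]$ are equal. The rows $i\pm1$ and $j\pm1$ vanish between them, so $z(l,i)$ and $z(l,j)$ lie on cycles of the row graph. Hence there are $f,f'\in\Fc$ such that $f[i]+u+f'[j]$ has the same $l$-th column as $z$. Splicing with $z$ on either side gives the two transitions.
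\end{proof}

The lemma cancels a strip by adding something on both sides of it. A counting argument shows that one side is enough.

\begin{lemma}\label{lem:inverse}
There exists $m\ge0$ such that, for every $f\in\Fc$, there are periodic strips $q_f^+$ and $q_f^-$, supported in the rows $\ge2$ and $\le-2$ respectively, with
\[
f+q^+_f\lra0\ \text{ within the rows }\ge-m,\qquad q^-_f+f\lra0\ \text{ within the rows }\le m.
\]
\end{lemma}
\begin{proof}
Call a word $f_1\cdots f_n$ over $\Fc$ \emph{null} if $\sum_i f_i[2i]\lra0$ within the rows $[2,2n]$. By Lemma \ref{lem:close}, every non-empty word becomes null after adding a suitable letter at each end. Take an infinite word with independent uniform letters. For $n\ge3$, the event
\[
E_n=\{\text{the prefix of length $n$ is null, and the next letter is $f$}\}
\]
has probability at least $|\Fc|^{-3}$. So these events are not pairwise disjoint. It follows that there are words $w,w'$ such that both $w$ and $wfw'$ are null. In the strip of $wfw'$, the part belonging to $w$ can be created and removed within its own rows. Therefore the part belonging to $fw'$ is equivalent to $0$. Translating it so that $f$ lies in row $0$ gives $q_f^+$. The strip $q_f^-$ is obtained by reversing the vertical direction. One $m$ serves for all $f$, because $\Fc$ is finite.
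\end{proof}

Let $H$ be the set of equivalence classes $[u]$ of periodic strips.

\begin{proposition}
The set $H$ is finite.
\end{proposition}
\begin{proof}
Given finitely many periodic strips, choose $i,j$ such that all of them are supported in the non-empty range of rows $[i+m+2,j-m-2]$. Let $u$ be one of them, and take $f,f'$ from Lemma \ref{lem:close}. Then
\[
u\ \lra\ (q_f^-+f)[i]+u+(f'+q_{f'}^+)[j]\ \lra\ q_f^-[i]+q^+_{f'}[j].
\]
In each step the transitions stay at distance at least $2$ from the other summands. The right hand side depends only on $(f,f')$. So $|H|\le|\Fc|^2$.
\end{proof}

Translations act on $H$. Fix $N\ge1$ such that $N\Zb^2$ acts trivially. For each periodic strip $u$, choose $m(u)$ such that $u$ is supported in the rows $[-m(u),m(u)]$, and $u\lra u[N]$ within the rows $[-m(u),N+m(u)]$.

\begin{proposition}\label{prop:group}
There is a group structure on $H$, with identity $[0]$, such that
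\begin{equation}\label{eq:product}
\big[u_1[j_1]+\dots+u_n[j_n]\big]=[u_1]\cdots[u_n]
\end{equation}
whenever $j_i\in N\Zb$ and $j_{i+1}-j_i\ge m(u_i)+m(u_{i+1})+2$. Moreover, $u\to v$ implies $[u]=[v]$.
\end{proposition}
\begin{proof}
We may raise one $j_i$ by $N$ without changing the left hand side, provided that the inequalities hold before and after. Any two permitted sequences $(j_i)$ can be raised in this way to a common one, starting from the top. So the left hand side does not depend on the $j_i$. Taking them far apart shows that it depends only on the classes $[u_i]$. The case $n=2$ defines a product with identity $[0]$. Taking the $j_i$ far apart again gives associativity and \eqref{eq:product}.

By Lemma \ref{lem:close}, with $-i$ and $j$ large multiples of $N$, every $u$ satisfies $[f][u][f']=1$ for some $f,f'$. In a finite monoid one-sided inverses are two-sided. Hence $[f]$, $[f']$ and $[u]$ are invertible.

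The relation $\to$ induces a partial order on $H$ which is compatible with the product. If $1\to h$, then $h\to h^2\to\dots\to h^{|H|}=1$, so $h=1$. Thus the order is trivial.
\end{proof}

\subsection{The Index}
Let $z$ be any strip. If its columns $l<l'$ are equal, we can repeat the part between them to get a periodic strip, which we call a \emph{cycle} of $z$. Cycles occur in every sufficiently long range of columns. Any two cycles of $z$ are joined, in one direction, by a transition spliced from $z$. By Proposition \ref{prop:group} they have the same class.

\begin{definition}
The \emph{index} $\ind(z)\in H$ of a strip $z$ is the class of its cycles.
\end{definition}

Two strips with the same $l$-th column have the same index, since their splice has cycles in common with both. The index is invariant under $N\Zb^2$.

Call $a\in A$ \emph{horizontal} if there is a strip $u_a$ supported in row $0$ with $u_a(0,0)=a$, and put $\eta(a)=\ind(u_a)$. A symbol is horizontal as soon as it lies on a path in the row graph which continues for $|A|$ steps on each side. Fix a multiple $k$ of $N$ with $k\ge|A|+2$ and $k\ge2m(f)+2$ for all $f\in\Fc$.

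\begin{lemma}\label{lem:column}
Let $z$ be a strip and $l\in k\Zb$. Suppose that the $l$-th column of $z$ is supported in the rows $k\Zb$, and that its non-zero entries are horizontal symbols $a_1,\dots,a_n$, read upwards. Then $\ind(z)=\eta(a_1)\cdots\eta(a_n)$.
\end{lemma}
\begin{proof}
We may replace $z$ by the sum of translates of the $u_{a_i}$ which has the same $l$-th column. Choose a column of this sum which is repeated. Its entries lie on cycles of the row graph. So it is a column of a sum $\sum_i f_i[j_i]$ with $f_i\in\Fc$ and $j_i\in k\Zb$. Each $f_i[j_i]$ shares a column with the corresponding translate of $u_{a_i}$, so $[f_i]=\eta(a_i)$. Now apply \eqref{eq:product}.
\end{proof}

Exchanging the coordinates defines \emph{vertical} strips and symbols, a finite group $H'$, and a function $\eta'$. We take $k$ to be suitable for both directions.

\subsection{The Index Torsor}
We now spread the index out to a flat connection. Consider the grid with vertex set $2k\Zb^2$. Call $x\in X$ \emph{perforated} if it vanishes in the interior of every face of the grid. In that case the symbol at the midpoint of a horizontal edge is horizontal, and the symbol at the midpoint of a vertical edge is vertical.

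\begin{lemma}\label{lem:flat}
There is a function $\delta$ from vertical symbols to $H$, with $\delta(0)=1$, which has the following property. If $a_W,a_E,a_S,a_N$ are the midpoint symbols of the four edges at a vertex in a perforated point, then
\[
\eta(a_W)\,\delta(a_N)=\delta(a_S)\,\eta(a_E).
\]
\end{lemma}
\begin{proof}
For a vertical symbol $a$, choose $v_a\in X$ supported in column $0$ with $v_a(0,0)=a$. By (N3), there is $a^+\in X$ which equals $v_a$ below row $k$ and vanishes above row $k$. Likewise there is $a^-\in X$ which equals $v_a$ above row $-k$ and vanishes below row $-k$. For $a=0$ we take all three to be $0$. The symbols appearing in
\[
l^\pm(a)=\eta\big(a^\pm(-k,\pm k)\big),\qquad r^\pm(a)=\eta\big(a^\pm(k,\pm k)\big)
\]
are horizontal, because $k\ge|A|+2$. Splice $a^-$ and $a^+$ along row $0$ to get a strip. Lemma \ref{lem:column}, applied to its columns $\pm k$, gives $l^-(a)l^+(a)=r^-(a)r^+(a)$. We set
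\[
\delta(a)=l^-(a)^{-1}r^-(a)=l^+(a)\,r^+(a)^{-1}.
\]

Now place the given vertex at the origin. On $B_k$ the perforated point is supported on the axes. Continue its four arms by translates of $u_{a_W},u_{a_E},v_{a_S},v_{a_N}$, and put $0$ elsewhere. By (N2) this is a point of $X$. Splice it with a translate of $a_N^+$ along row $k$, and with a translate of $a_S^-$ along row $-k$. The result is a strip, and its columns $\pm k$ give
\[
l^-(a_S)\,\eta(a_W)\,l^+(a_N)=r^-(a_S)\,\eta(a_E)\,r^+(a_N).
\]
This is the asserted identity.
\end{proof}

Let $\delta'$ be the analogous function from horizontal symbols to $H'$. In a perforated point, give an edge with midpoint symbol $a$ the \emph{label} $(\eta(a),\delta'(a))$ if it is horizontal, and $(\delta(a),\eta'(a))$ if it is vertical. Let $G\subset H\times H'$ be the subgroup generated by these elements, for all horizontal and all vertical symbols.

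\begin{lemma}\label{lem:perforate}
There is a local map $\rho\colon X\to X$, commuting with $2k\Zb^2$, which retracts $X$ onto the perforated points. It sends horizontal and vertical strips to strips of the same index.
\end{lemma}
\begin{proof}
By (N3), we can make a point vanish in the interior of a face by changing it only on the closed face. By (N2), the new pattern may be chosen as a function of the ring of sites around the closed face. We use the same rule for all faces, and do nothing if the interior already vanishes. Apply the rule to the four parity classes of faces in turn. Treating a face never changes the interior of another one. So this defines a retraction, which sends strips to strips.

If we treat only the faces in the right half plane, a horizontal strip $z$ becomes a strip equal to $z$ far to the left and to $\rho z$ far to the right. Hence $\ind(\rho z)=\ind(z)$. The vertical case is the same.
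\end{proof}

\begin{definition}
The \emph{index torsor} $Y$ consists of the pairs $(x,\tau)$, where $x\in X$ and $\tau$ is a function from faces to $G$, subject to the following rule. If $F'$ is the face directly above or directly to the right of $F$, then $\tau(F)^{-1}\tau(F')$ is the label of their common edge in $\rho x$. We put $\pi(x,\tau)=x$.
\end{definition}

By Lemma \ref{lem:flat}, every $x$ has a lift to $Y$. The group $G$ acts on $\tau$ from the left, simply transitively on the lifts of $x$.

Taking faces to be half-open, we regard $\tau$ as a function on sites. Then $Y\subset(A\times G)^{\Zb^2}$ is invariant under $2k\Zb^2$. Fix $r$ so large that the $r$-ball about any site contains its face, the adjacent faces, and the sites needed to compute the labels between them. Then $Y$ contains every configuration which is $r$-valid everywhere. Also, $\tau$ is constant on any connected set on whose $r$-neighbourhood $x$ vanishes. Finally, the complement of a rectangle of faces is connected, which gives:
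\begin{enumerate}[label=(L)]
\item if $(x,\tau)\in Y$, and $x'\in X$ agrees with $x$ outside a box $Q$, then $x'$ has a unique lift which agrees with $(x,\tau)$ outside $Q^r$.
\end{enumerate}

The \emph{holonomy} of a horizontal strip is $\tau_-^{-1}\tau_+$, where $\tau_-$ and $\tau_+$ are the values of a lift far below and far above it. The holonomy of a vertical strip is defined in the same way, from left to right.

\begin{lemma}\label{lem:holonomy}
A horizontal or vertical strip with trivial holonomy has trivial index. The holonomies of strips generate $G$.
\end{lemma}
\begin{proof}
For a horizontal strip $z$, apply Lemma \ref{lem:column} to column $k$ of $\rho z$. It shows that the first component of the holonomy is $\ind(\rho z)=\ind(z)$. The translate of $u_a$ by $(k,0)$ is perforated, and its holonomy is $(\eta(a),\delta'(a))$. The vertical statements are symmetric.
\end{proof}

\subsection{The Index Torsor has the Finite Extension Property}
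We need two operations. One cuts through a wall with trivial holonomy. The other changes the value of $\tau$ inside a large square.

\begin{lemma}\label{lem:cut}
For all $h$ and $w$ there exists $\ell>h+r$ with the following property. Let $(x,\tau)\in Y$. Suppose that $x$ vanishes on $B_{2\ell}$ outside the rows $[-h,h]$, and that $\tau(0,-\ell)=\tau(0,\ell)$. Then some $x'\in X$ agrees with $x$ outside $B_\ell$ and vanishes on $[-w,w]\times[-2\ell,2\ell]$. The same holds with the coordinates exchanged.
\end{lemma}
\begin{proof}
Put $n=|A|^{2h+1}$. There are finitely many strips $v$ in the rows $[-h,h]$ with period at most $n$ and $[v]=1$. For each, fix a transition $v\to0$ which vanishes in the columns $\ge-w$, and a transition $0\to v$ which vanishes in the columns $\le w$. This is possible after translating by periods of $v$. Choose $\ell_0\ge h+w$ such that all of them are supported in the rows $[-\ell_0,\ell_0]$, and equal $v$ in the columns $\le-\ell_0$, respectively $\ge\ell_0$. Take any $\ell>\ell_0+n+r$.

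The part of $x$ in $[-2\ell,2\ell]\times[-h,h]$ has a repeated column among the last $n+1$ columns at each end. Continuing it periodically from there gives a strip $u$ in the rows $[-h,h]$ which equals $x$ on $B_{2\ell-n}$. Its holonomy is trivial, so $\ind(u)=1$ by Lemma \ref{lem:holonomy}. It has a cycle $v$ in the columns $[-\ell_0-n,-\ell_0]$ and a cycle $v'$ in the columns $[\ell_0,\ell_0+n]$. Splice $u$, the transition $v\to0$, the transition $0\to v'$, and $u$ again. This changes $u$ only in $B_\ell$, and we make the same change in $x$.
\end{proof}

\begin{lemma}\label{lem:ring}
There exists $h$ such that, for all $g\in G$ and all $n$, some point of $Y$ equals $(0,g)$ on $B_n$ and $(0,1)$ outside $B_{n+h}$.
\end{lemma}
\begin{proof}
By nesting, the elements $g$ which admit such an $h$ are closed under multiplication. By Lemma \ref{lem:holonomy} and symmetry, it therefore suffices to treat the holonomy $g$ of a horizontal strip $u$. We may assume that $n$ is large. Below, ``bounded'' means independently of $n$, and all translations are by $2k\Zb^2$. Note that the holonomies of horizontal strips form a subgroup of $G$, because strips can be stacked and $G$ is finite. The same holds for vertical strips.

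Place a translate of $u$ below $B_{n+r}$, and a translate of a fixed strip with holonomy $g^{-1}$ above it, both at bounded distance. By (N3), some $x\in X$ agrees with their sum in the columns $|i|\le n+r$, and vanishes in the columns $|i|\ge n+r+2$. Lift it so that $\tau=g$ on $B_n$. Then $\tau=1$ on the vertical axis beyond the two strips.

Beyond the two strips, the support of $x$ lies in four vertical rays. Far to the right, $\tau$ has a constant value $g'$. This is the holonomy of a vertical strip, obtained by continuing a long piece of one of the right hand rays periodically. So $g'^{-1}$ is the holonomy of a vertical strip from a fixed finite list. Add a translate of that strip to $x$, at bounded distance on the right. Now $\tau=1$ far to the right. Do the same on the left.

Each ray has become a vertical wall of bounded width, with $\tau=1$ on both sides. Use Lemma \ref{lem:cut} to cut the two upper walls along one row, and the two lower walls along another, at bounded distance beyond the horizontal strips. These two rows now vanish, so we may replace everything beyond them by $0$. The result is supported within bounded distance of $B_n$. It is unchanged near $B_n$ and near the vertical axis. So its lift with $\tau=g$ on $B_n$ has $\tau=1$ on the outside.
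\end{proof}

\begin{proposition}\label{prop:fep}
There exists $R$ such that $y|_D$ extends to a point of $Y$ whenever $y\in(A\times G)^{\Zb^2}$ is $R$-valid at every site of $D$.
\end{proposition}
\begin{proof}
We will surround $D$ by a corridor on which $y=(0,1)$. Take $h$ from Lemma \ref{lem:ring}, and put $h'=h+3r+1$. Take $\ell$ from Lemma \ref{lem:cut} for $h'$ and $w=3r$. Let $L\ge10\ell$ be a multiple of $4k$. By compactness and periodicity there is $L'$ such that a configuration which is $r$-valid throughout a ball of radius $L'$ is admissible on the concentric ball of radius $L$. Put $R=3L+L'+r$.

We may assume that $D$ is finite. Let $\Omega$ be the union of those closed squares of the lattice $L\Zb^2$ which come within distance $2L$ of $D$. Every point of its boundary $\partial\Omega$ has distance between $2L$ and $3L$ from $D$. The configuration $y=(x,\tau)$ is $r$-valid on $D^{3L+L'}$. So it agrees with a point of $Y$ on the $L$-ball about any site of $\partial\Omega$. If we change that point, within $Y$, on the concentric ball of radius $L/2+r$, we can copy the change to $y$. This preserves $r$-validity and does not affect $y|_D$. We make three rounds of such changes, one change at a time.

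First, for each $v\in\partial\Omega\cap L\Zb^2$, use (N3) and (L) to make $x$ vanish in the interior of $v+B_{L/2}$. This changes $x$ only on the closed square, so the other interiors are not disturbed. Afterwards $y$ is a constant $(0,g_v)$ on $v+B_{L/2-r-1}$.

Second, take the point of Lemma \ref{lem:ring} for $g_v^{-1}$ and $n=L/2-h'$, multiply it by $g_v$, and insert it at $v$. Now $y=(0,1)$ on $v+B_{L/2-h'}$.

Third, for each segment of $\partial\Omega$ between neighbouring points of $L\Zb^2$, apply Lemma \ref{lem:cut} and (L) at its midpoint. Afterwards $x$ vanishes within distance $3r$ of $\partial\Omega$. Hence $y=(0,1)$ within distance $2r$ of $\partial\Omega$.

Finally, replace $y$ by $(0,1)$ outside $\Omega$. Every $r$-ball lies inside $\Omega$, or outside $\Omega$, or within distance $2r$ of $\partial\Omega$. So the result is $r$-valid everywhere and belongs to $Y$.
\end{proof}

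In particular $Y$ is strongly irreducible.

\subsection{Lifting the Translations}\label{sub:lift}
So far, only a sublattice of the original translations acts on $Y$. An arbitrary translation $t\in\Zb^2$ of the original shift acts on its normal form by a local map $\sigma_t$.

\begin{proposition}\label{prop:lift}
For each $t$ there is a local map $f\colon Y\to Y$ with $\pi f=\sigma_t\pi$. For $t=0$, the only such maps are the elements of $G$.
\end{proposition}

The first part is the usual argument for the triviality of cocycles, cf. \cite{Sch95}.

\begin{proof}
Let $o=(0,1)$ be the constant point, and fix a lift $o'$ of $\sigma_t\pi o$. Let $Y_0\subset Y$ consist of the points which differ from $o$ at finitely many sites. It is dense, by strong irreducibility. For $y\in Y_0$, property (L) gives a unique lift $f(y)$ of $\sigma_t\pi y$ which differs from $o'$ at finitely many sites.

Suppose that $y,y'\in Y_0$ agree on $v+B_n$, where $n\ge2R$. Consider the configuration equal to $y$ to the left of $v$, and to $y'$ elsewhere. It is $R$-valid on the horizontal band of half-width $n-R$ through $v$, and outside a large box. By Proposition \ref{prop:fep}, some $y''\in Y_0$ agrees with it on the band. If $n$ exceeds a constant depending only on $R$, $r$ and the radius of $\sigma_t$, then $\sigma_t\pi y''=\sigma_t\pi y$ within distance $r$ of the ray going left from $v$. The lifts $f(y'')$ and $f(y)$ agree far out on this ray, and hence along all of it. In the same way $f(y'')$ and $f(y')$ agree on the ray going right. Thus $f(y)(v)=f(y')(v)$. So $f$ is local on $Y_0$, and extends to $Y$.

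A local map over the identity has the form $y\mapsto g(y)y$ with $g(y)\in G$. The element $g(y)$ can be read off from $y$ near any one site. Gluing two points near two distant sites shows that it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $\Gamma$ be the set of pairs $(f,t)$ as in Proposition \ref{prop:lift}, under composition, and put $p(f,t)=t$. A composite of lifts of $t$ and $-t$ lies in $G$. So $\Gamma$ is a group, and $p$ is a surjection onto $\Zb^2$ with kernel $G$. The translations of $Y$ by $2k\Zb^2$ form a subgroup of finite index.

For $y\in Y$ and $\gamma\in\Gamma$, let $\hat y(\gamma)$ be the restriction of $\gamma^{-1}y$ to $[0,2k)^2$. This identifies $Y$ with a subshift on $\Gamma$. Every element of $\Gamma$ is a translation composed with one of finitely many local maps. Hence $\hat y(\gamma)$ is determined by $y$ within bounded distance of the position $p(\gamma)$. Conversely, each symbol of $y$ is determined by a nearby symbol of $\hat y$.

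Such a recoding preserves the finite extension property. Indeed, let a configuration on $\Gamma$ be $R'$-valid on $D$, with $R'$ large. Decoding it gives a configuration which is $R$-valid on a large neighbourhood of the positions of $D$. Extend it from there by Proposition \ref{prop:fep}, and encode again. The result agrees with the given configuration on $D$.
\end{proof}

\section{Mixing Potentials}\label{sec:gibbs}

We return to the general setting of Section \ref{sec:prelim}. The letters used for constants in Section \ref{sec:index} are free again. Our aim is the following result, whose case $G=1$ is Theorem \ref{thm:alld}.

\begin{theorem}\label{thm:fep}
Let $\Gamma$ be an extension of $\Zb^d$ by a finite group $G$. Let $Y\subset A^\Gamma$ be a subshift with the finite extension property, on which $G$ acts freely. Then $Y$ carries a potential with exponential weak spatial mixing.
\end{theorem}

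We may assume that $Y$ has more than one point. Let $R\ge1$ be a radius for the finite extension property. An invariant potential which favours one periodic point also favours its translates. To avoid this source of phase transitions, we will favour a disordered family of points.

\subsection{A Gas of Markers}
A set $s\subset\Gamma$ is \emph{$a$-separated} if distinct elements have distance greater than $a$. It is \emph{$b$-dense} if it meets every ball of radius $b$. For $b\ge a$, let $S_{a,b}$ be the subshift of sets with both properties. The next proposition combines Krieger's marker method \cite{Kri} with an extension in stages, as in \cite{BMP}.

\begin{proposition}\label{prop:embed}
There exist $a,n\ge1$ and a pattern $P$ on $B_n$ with the following property. For every $b\ge a$ there is a local equivariant map $\psi\colon S_{a,b}\to Y$ such that $s$ is exactly the set of positions at which $P$ occurs in $\psi(s)$.
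\end{proposition}
\begin{proof}
\emph{Step 1: a background.} Put $K=21^d$, and let $a_0\ge KR$. Let $S_0$ be the subshift of $a_0$-separated, $a_0$-dense sets, coloured by $\{1,\dots,K\}$ so that each colour class is $10a_0$-separated. A ball of radius $10a_0$ contains at most $K$ points of an $a_0$-separated set. So any coloured set satisfying the two separation conditions extends greedily to an element of $S_0$.

Given an element of $S_0$, put $r_j=2a_0-jR$, and let $U_j$ be the union of the $r_j$-balls about its points of colour at most $j$. We define an admissible pattern on $U_j$ by induction, starting from $U_0=\emptyset$. For each $v$ of colour $j$, choose an admissible pattern on $vB_{r_{j-1}}$ which agrees with the previous pattern where both are defined. We make this choice by a fixed rule, applied to the translate by $v^{-1}$ of the previous pattern on that ball. These balls are disjoint. The $R$-ball about any site of $U_j$ lies in one of them or in $U_{j-1}$. By the finite extension property, the combined pattern is admissible on $U_j$. Since $U_K=\Gamma$, we obtain an equivariant map $\psi_0\colon S_0\to Y$, which is local with some radius $\kappa_0$.

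\emph{Step 2: the pattern $P$.} By strong irreducibility, $Y$ has at least $2^{c m^d}$ admissible patterns on $B_m$, for some $c>0$. A cube of diameter $a_0$ contains at most one point of an element of $S_0$. So the number of patterns of $\psi_0(S_0)$ on $B_m$ is at most
\[
\big(1+K|G|(a_0+1)^d\big)^{\lceil(2m+2\kappa_0+1)/(a_0+1)\rceil^d}.
\]
Fix $a_0$ large, and then $m$ large. Then some admissible pattern $W$ on $B_m$ does not occur in $\psi_0(S_0)$.

Fix $s_0\in S_0$. Choose $y_0\in Y$ equal to $W$ on $B_m$ and to $\psi_0(s_0)$ outside $B_{m+2R}$. The set $I$ of positions of $W$ in $y_0$ contains $1$, and lies in $B_k$ for $k=2m+2R$. Take $n\ge2k+m$ so large that $gy_0$ and $y_0$ differ on $B_n$ for all $g\in G\setminus\{1\}$. Put $P=y_0|_{B_n}$ and $a=2(n+\kappa_0)+12a_0$.

\emph{Step 3: the map $\psi$.} Let $s\in S_{a,b}$. Give each $u\in\Gamma$ the non-empty set $u^{-1}s\cap B_b$ as its type. Distinct sites of the same type have distance greater than $a$, because $s$ is $a$-separated. Start with the coloured points of $vs_0$ in $vB_{n+\kappa_0+a_0}$, for all $v\in s$. Extend them greedily to an element of $S_0$, treating the finitely many types in a fixed order and always using the least available colour. This procedure is local and equivariant, and its result equals $vs_0$ on $vB_{n+\kappa_0}$. Apply $\psi_0$, and then replace the pattern on each $vB_n$ by that of $vy_0$. Only the balls $vB_{m+2R}$ change, so we get a point $\psi(s)\in Y$.

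The pattern $P$ occurs at every $v\in s$. Suppose that it occurs at $u$. Then $W$ occurs at $u$, so $u\in vB_k$ for some $v\in s$. Further, $W$ occurs at all sites of $uI\subset vB_{2k}$, and therefore $uI=vI$. As $I$ is finite, $v^{-1}u$ lies in $G$. By the choice of $n$, we have $u=v$.
\end{proof}

\subsection{The Potential}
Fix $a$, $n$ and $P$ as above. The potential has three parameters, $\lambda\in(0,1)$, $b\ge5a$ and $\beta>0$, which will be chosen in this order. Write $S=S_{a,b}$. Let $\kappa$ be a radius of $\psi$, and put $r=R+n+b+\kappa$.

\begin{definition}
Let $y\in Y$. A \emph{marker} of $y$ is a position at which $P$ occurs. A \emph{defect} of $y$ is a site $v$ such that $y|_{vB_r}$ is not the restriction of a point of $\psi(S)$. We write $s(y)$ and $D(y)$ for the sets of markers and defects, and set
\[
\varphi(y)=\beta\cdot\mathbf{1}[1\in D(y)]+\log(1/\lambda)\cdot\mathbf{1}[1\in s(y)].
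\]
\end{definition}

So each marker has weight $\lambda$, and each defect has weight $e^{-\beta}$. Away from its defects, a point is described by its markers, which we are free to rearrange.

\begin{lemma}\label{lem:rewrite}
Let $y\in Y$ and $D=D(y)$.
\begin{enumerate}[label=(\alph*)]
\item There is $\hat s\in S$ such that $\hat s=s(y)$ outside $D^b$ and $y=\psi(\hat s)$ outside $D^r$. In particular, $y$ is determined by $D$, $y|_{D^r}$ and $s(y)$.
\item Let $t\in S$ differ from $\hat s$ only on a set $F$ disjoint from $D^{5r}$. Let $z$ equal $y$ on $D^r$, and $\psi(t)$ elsewhere. Then $z\in Y$, $D(z)=D$, and $z=y$ outside $F^r$. The markers of $z$ are given by $t$ on $F$, and by $s(y)$ elsewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v\notin D$, then $y$ agrees on $vB_r$ with $\psi(s_v)$ for some $s_v\in S$, and $s(y)=s_v$ on $vB_{b+\kappa}$. It follows that $s(y)\setminus D$ is $a$-separated, and meets $vB_b$ whenever $v\notin D^b$. Add points of $D^b$ to it until no more can be added without violating separation. The result $\hat s$ lies in $S$. For $v\notin D^r$ we have $\hat s=s_v$ on $vB_\kappa$, so $\psi(\hat s)(v)=y(v)$. This proves (a).

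In (b), we have $z=y$ on $D^{4r}$, and $z=\psi(t)$ outside $D^r$. The $r$-ball about a site lies in the first region if the site is in $D^{2r}$, and in the second otherwise. Membership in $Y$, defects and markers are all detected on $r$-balls. The claims follow.
\end{proof}

\subsection{Ground States have no Defects}
The finite extension property lets us erase all defects in a ball, at a cost proportional to the number of defects near its boundary. Since balls grow polynomially, this is profitable for some radius.

\begin{proposition}\label{prop:ground}
There exists $T$, independent of $\beta$, such that
\[
\varepsilon(\beta):=\sup_{x\in Y}\mu^x_{B_T}\{y:1\in D(y)\}\longrightarrow0\qquad\text{as }\beta\to\infty.
\]
\end{proposition}
\begin{proof}
Among the points equal to $x$ outside $B_T$, let $y$ minimize the number of defects in $B_{T+r}$. We claim that $1\notin D(y)$, if $T$ is large enough independently of $x$. This suffices, because it gives $\varepsilon(\beta)\le|A|^{|B_T|}\lambda^{-|B_{T+r}|}e^{-\beta}$.

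Put $D=D(y)$ and $M(j)=|D\cap B_j|$. Let $z=\psi(\hat s)$ be as in Lemma \ref{lem:rewrite}(a). For $6r\le j\le T-r$, consider the configuration equal to $z$ on $B_j$ and to $y$ elsewhere. It is $R$-valid outside
\[
E=\{v\in D^{2r}: j-r\le|v|\le j+r\}.
\]
So it agrees outside $E$ with some $y'\in Y$. We have $y'=y$ outside $B_{j+r}$, and the two points have the same defects outside $B_{j+2r}$. If $|v|<j-2r$, or if $v\notin D^{3r}$, then $y'=z$ on $vB_r$, so $v$ is not a defect of $y'$. Hence every defect of $y'$ in $B_{j+2r}$ lies within distance $3r$ of a defect of $y$ in $B_{j+6r}\setminus B_{j-6r}$. By minimality,
\[
M(j-6r)\le M(j+2r)\le|B_{3r}|\,\big(M(j+6r)-M(j-6r)\big).
\]
If $1\in D$, it follows that $(1+|B_{3r}|^{-1})^i\le M(12ri)\le|G|(24ri+1)^d$ whenever $12ri\le T$. This is impossible for large $T$.
\end{proof}

\subsection{Exchanging Two Samples}
We compare boundary conditions by exchanging parts of two independent samples. The method is van den Berg's \cite{vdB}. The density constraint is not in general preserved by such an exchange. We control it with markers common to both samples, since the exchange does not move these.

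Fix a finite set $\Lambda$ and points $x,x'\in Y$. Let $y$ and $y'$ be independent, with laws $\mu^x_\Lambda$ and $\mu^{x'}_\Lambda$. Write $s,s'$ for their markers, $D,D'$ for their defects, and $\hat s,\hat s'$ for the sets of Lemma \ref{lem:rewrite}(a). Put $q=T+10r$.

\begin{definition}
The \emph{bad balls} of $(y,y')$ are of three types:
\begin{enumerate}
\item $vB_a$, where $v$ belongs to exactly one of $s$ and $s'$;
\item $vB_{2b}$, where $vB_b\cap s\cap s'=\emptyset$;
\item $vB_q$, where $v\in D\cup D'\cup\Lambda^c$.
\end{enumerate}
Let $O$ be the union of the bad balls which are connected to $\Lambda^c$ by a chain of successively intersecting bad balls.
\end{definition}

Each bad ball is either contained in $O$ or disjoint from it.

\begin{proposition}\label{prop:swap}
For $\Delta\subset\Lambda$ we have $\|\mu^x_\Lambda-\mu^{x'}_\Lambda\|_\Delta\le\mathbb{P}(O\cap\Delta^r\ne\emptyset)$.
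\end{proposition}
\begin{proof}
We first show that $t=(\hat s\cap O)\cup(\hat s'\setminus O)$ belongs to $S$. The two conditions need only be checked on balls $vB_b$ which meet both $O$ and its complement. Such a ball is contained in no bad ball of type 3. So it has distance greater than $b$ from $D\cup D'$, and $\hat s=s$ and $\hat s'=s'$ on it. The ball $vB_{2b}$ is not bad of type 2. So $vB_b$ contains a point of $s\cap s'$, and this point lies in $t$. Thus $t$ is $b$-dense. Suppose that $u\in t\cap O$ and $u'\in t\setminus O$ have distance at most $a$. Then $u\in s$ and $u'\in s'$, and $u\notin s'$ because $\hat s'$ is separated. So $uB_a$ is a bad ball which meets $O$ and contains $u'$. This is a contradiction, and $t$ is $a$-separated.

Put $D_1=D\cap O$ and $D_2=D'\setminus O$. The $q$-neighbourhood of any site of $D\cup D'\cup\Lambda^c$ lies entirely inside $O$ or entirely outside it. Define
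\[
z=y\ \text{ on }D_1^r,\qquad z=y'\ \text{ on }D_2^r,\qquad z=\psi(t)\ \text{ elsewhere}.
\]
By Lemma \ref{lem:rewrite}(a), we have $z(v)=y(v)$ whenever $vB_r\subset O$, and $z(v)=y'(v)$ whenever $vB_r\cap O=\emptyset$. In particular $z=y$ on $D_1^{4r}\cup\Lambda^c$, and $z=y'$ on $D_2^{4r}$. As in Lemma \ref{lem:rewrite}(b), it follows that $z\in Y$ and
\[
D(z)=(D\cap O)\cup(D'\setminus O),\qquad s(z)=(s\cap O)\cup(s'\setminus O).
\]
Define $z'$ in the same way, with the roles of $y$ and $y'$ exchanged.

The pair $(z,z')$ has the same boundary conditions as $(y,y')$. At every site it has the same total number of markers, and of defects, so it has the same probability. It also has the same bad balls, and hence the same set $O$. By the last assertion of Lemma \ref{lem:rewrite}(a), the map $(y,y')\mapsto(z,z')$ is an involution. On the invariant event $O\cap\Delta^r=\emptyset$, it exchanges $y|_\Delta$ and $y'|_\Delta$. So on this event the two restrictions have the same law.
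\end{proof}

\subsection{Bad Balls do not Percolate}
Call a bad ball \emph{essential} if it is not contained in a bad ball of higher type. Put
\[
\theta=(\lambda/2)^{|B_{2a}|},\qquad \varepsilon_1=2\lambda,\qquad \varepsilon_2=(1-\theta^2)^{\lfloor b/(5a)\rfloor},\qquad \varepsilon_3=2\varepsilon(\beta).
\]

\begin{lemma}\label{lem:peierls}
Fix $k$ pairwise disjoint balls contained in $\Lambda$, with specified centres. The probability that all of them are essential bad balls of type $i$ is at most $\varepsilon_i^k$.
\end{lemma}
\begin{proof}
The centre of an essential ball of type 1 or 2 has distance greater than $q-2b\ge8r$ from $D\cup D'\cup\Lambda^c$. So Lemma \ref{lem:rewrite}(b) allows us to rearrange the markers within distance $b$ of it, without changing the defects or the boundary conditions.

\emph{Type 1.} Let $v$ be one of the centres. No bad ball of type 2 is centred within distance $b$ of $v$. So every $b$-ball containing $v$ contains a point of $s\cap s'$. We can therefore delete all $k$ centres from the samples to which they belong, without violating density. This multiplies the probability by $\lambda^{-k}$, and it is at most $2^k$-to-one.

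\emph{Type 2.} Any element of $S$ can be made to contain a given site $u$ by a change inside $uB_{2a}$. To do so, delete its points in $uB_a$, add $u$, and then add points of $uB_{2a}$ for as long as separation permits. Density is preserved, because a $b$-ball which meets $uB_a$ contains an $a$-ball centred in $uB_{2a}$, and each of these now contains a point.

Condition on $D$, $D'$, $y|_{D^r}$ and $y'|_{D'^r}$, and assume that all $k$ centres have distance greater than $8r$ from $D\cup D'\cup\Lambda^c$. For each centre $v$, choose $\lfloor b/(5a)\rfloor$ disjoint balls $uB_{2a}$ inside $vB_b$. Given also the markers of $y$ outside one such ball, there are at most $2^{|B_{2a}|}$ possibilities for $y$. Their probabilities differ by factors of at most $\lambda^{-|B_{2a}|}$, and one of them has a marker at $u$. The same holds for $y'$. So $u\in s\cap s'$ has conditional probability at least $\theta^2$, whatever happens at the other chosen sites. The probability that none of the chosen sites is a common marker is thus at most $\varepsilon_2^k$.

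\emph{Type 3.} Let $v$ be one of the centres, and condition on both samples outside $vB_T$. This determines whether the other centres are defects. By Proposition \ref{prop:ground}, the conditional probability of $v\in D\cup D'$ is at most $2\varepsilon(\beta)$. Now use induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fep}]
Let $V_1=|B_a|$, $V_2=|B_{2b}|$ and $V_3=|B_q|$. We choose the parameters so that
\[
V_i^2\,\varepsilon_i^{1/6}\le\tfrac16\qquad(i=1,2,3).
\]
For $i=1$, take $\lambda$ small. For $i=2$, take $b$ large; this works because $\theta$ does not depend on $b$, and $V_2$ grows polynomially. Now $r$, $T$ and $q$ are fixed. For $i=3$, take $\beta$ large.

Suppose that $O$ contains a site $w\in\Delta^r$. Every bad ball lies in an essential one. So there is a chain of successively intersecting essential bad balls $C_1,\dots,C_{m+1}$, with $w\in C_1$ and $C_{m+1}\cap\Lambda^c\neq\emptyset$. Take a shortest chain. Then $C_1,\dots,C_m$ lie in $\Lambda$, non-consecutive balls are disjoint, and
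\[
2q(m+1)\ge\dist(\Delta,\Lambda^c)-r.
\]

Fix centres and types $i_1,\dots,i_m$ for $C_1,\dots,C_m$. Divide these balls into six classes, according to their type and the parity of their place in the chain. Lemma \ref{lem:peierls} applies to each class. The least of the six bounds is at most their geometric mean. So the probability that all $m$ balls are bad and essential is at most $\prod_j\varepsilon_{i_j}^{1/6}$. There are at most $V_{i_1}$ choices for the first centre, and at most $V_{i_j}V_{i_{j+1}}$ choices for centre $j+1$ given centre $j$. Summing over centres and types, a chain with given $w$ and $m$ exists with probability at most
\[
\Big(\sum_{i=1}^3V_i^2\varepsilon_i^{1/6}\Big)^m\le2^{-m}.
\]
Now sum over $w$ and $m$. Proposition \ref{prop:swap} gives
\[
\|\mu^x_\Lambda-\mu^{x'}_\Lambda\|_\Delta\le4\,|B_r|\,|\Delta|\,2^{-(\dist(\Delta,\Lambda^c)-r)/(2q)}.\qedhere
\]
\end{proof}

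\subsection{Descent along the Torsor}\label{sub:plane}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\pi\colon Y\to X$ from Theorem \ref{thm:cover}, and let $\tilde\varphi$ be the potential on $Y$ given by Theorem \ref{thm:fep}. The formula
\[
\varphi(\pi y)=\sum_{g\in G}\tilde\varphi(gy)
\]
defines a locally constant function on $X=Y/G$. If two points of $Y$ differ at finitely many sites, their energy difference for $\tilde\varphi$ equals that of their images for $\varphi$.

Let $\kappa$ now be a radius of $\pi$. Given finite sets $\Delta\subset\Lambda\subset\Zb^2$ with $\dist(\Delta,\Lambda^c)>2\kappa$, put
\[
\tilde\Lambda=\{v\in\Gamma:\dist(p(v),\Lambda^c)>\kappa\},\qquad \tilde\Delta=\{v\in\Gamma:\dist(p(v),\Delta)\le\kappa\}.
\]
Draw a point from $\mu_\Lambda^x$, and let $y$ be one of its $|G|$ lifts, chosen uniformly. Changing $y$ inside $\tilde\Lambda$ does not change $\pi y$ outside $\Lambda$. Hence the law of $y$, given its restriction to $\tilde\Lambda^c$, is a Gibbs distribution of $\tilde\varphi$ in $\tilde\Lambda$. Thus $\mu^x_\Lambda$ is the image of an average of such distributions, and so is $\mu^{x'}_\Lambda$.

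The pattern $(\pi y)|_\Delta$ is a function of $y|_{\tilde\Delta}$. We have $|\tilde\Delta|\le|G|(2\kappa+1)^2|\Delta|$ and $\dist(\tilde\Delta,\tilde\Lambda^c)\ge\dist(\Delta,\Lambda^c)-2\kappa$. So \eqref{eq:wsm} for $\tilde\varphi$ implies \eqref{eq:wsm} for $\varphi$. The case $\dist(\Delta,\Lambda^c)\le2\kappa$ is covered by enlarging $C$.
\end{proof}

\end{document}
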